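# All-Order Resummation of the Leading Non-Singular Logarithms in the Higgs Boson Transverse Momentum Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for the Higgs boson transverse momentum ($p_T$) spectrum resum its singular terms and take the non-singular terms from fixed order, although these contain double logarithms of their own. We derive the leading ones, $\alpha_s^n\ln^{2n-1}(m_H^2/p_T^2)$ at relative order $p_T^2/m_H^2$, for every $n$ and every partonic channel, with full color and rapidity dependence. They sum to an error function in the $gg$ channel and to one-fold integrals in the $qg$ and identical-quark channels. The result passes independent analytic checks at orders $\alpha_s^2$ and $\alpha_s^3$.

*Introduction.—* The $p_T$ spectrum of the Higgs boson is a central measurement at the LHC, and most events lie at $p_T\ll m_H$, where $L=\ln(m_H^2/p_T^2)$ is large. Chen et al. [1], and in a different formalism Bizoń et al. [2], matched an N$^3$LL resummation to the NNLO spectrum. Since then the resummation has reached N$^3$LL$'$ [3], the four-loop rapidity anomalous dimension needed for N$^4$LL has been computed [4], and the linear power corrections caused by fiducial cuts have been resummed [3,5].

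In all of these predictions the non-singular remainder, which starts at relative order $p_T^2/m_H^2$, is kept at fixed order. Its expansion parameter is nevertheless $\alpha_sL^2$. To our knowledge its logarithms have been extracted analytically only at first order [6,7], apart from a partial second-order result for vector bosons [8]. Tree-level operator expansions and kinematic power corrections are also known [9]. All-order results at this power exist for a related observable, the energy-energy correlator (EEC) in $\mathcal N=4$ super Yang–Mills theory. They were first pursued in Ref. [10] and were obtained from conformal symmetry in Refs. [11].

In this letter we resum the leading logarithms (LL) of the non-singular Higgs spectrum in QCD. Only two configurations produce them: a single recoiling parton, and a back-to-back pair of the kind identified at leading power by Parisi and Petronzio [12]. We compute both and determine their virtual corrections to all orders. For this we adapt the pole-consistency arguments of Refs. [13] and the use of unitarity cuts in Ref. [14]. The color factor $C_A-C_F$ that accompanies soft quarks is familiar from Refs. [13,15].

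*Method.—* We use the heavy-top effective theory with massless light quarks. Powers of $\alpha_s$ are counted relative to $gg\to H$, so NNLO in the spectrum is $\alpha_s^3$. For Higgs rapidity $y_H$ and $m_T^2=m_H^2+p_T^2$, let

$$x_{a,b}=\frac{m_Te^{\pm y_H}}{E_{\rm CM}},\qquad F_a=x_af_a(x_a),\qquad D_a=x_a\frac{\partial}{\partial x_a},$$

and similarly for $b$. The Born cross section is $d\sigma/dy_H=\sigma_0F_gF_g$. We write

$$\frac{d\sigma}{dp_T^2dy_H}=\frac{d\sigma^{\rm s}}{dp_T^2dy_H}+\frac{\sigma_0}{m_H^2}\sum_{a,b}G_{ab}\,F_aF_b+\mathcal O\!\left(\frac{p_T^2}{m_H^4}\right),\tag{1}$$

where the singular term $d\sigma^{\rm s}\propto1/p_T^2$ is evaluated at these $x_{a,b}$. We abbreviate

$$a_s=\alpha_s/\pi,\qquad \gamma=C_Aa_s,\qquad \rho=(C_A-C_F)a_s .$$

LL means the terms $a_s^nL^{2n-1}$ of $G_{ab}$. The running of the coupling and of the parton distributions first enters the next tower.

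The derivation takes two standard properties of perturbative QCD as given. One is the expansion by regions [16], with at most a double pole in $\epsilon=(4-d)/2$ per loop. The other is infrared factorization: the leading poles of amplitudes exponentiate according to the dipole formula [17], and cancel against unresolved radiation and parton-distribution counterterms.

We first reduce the problem to one and two emissions. Let $P^+$ and $P^-$ be the incoming light-cone momenta, with $s=P^+P^-$. For $r$ emitted partons, define $R_r$ from the averaged squared amplitude by

$$\frac{|M_r|^2}{s^2}=\frac{|M_0|^2}{m_H^4}\,R_r\prod_i\frac{16\pi\alpha_s}{k_{iT}^2}.$$

With rapidities ordered as $y_1>y_2>\dots$, their exact contribution is

$$\frac{d\sigma}{d^2p_Tdy_H}=\sigma_0\int\prod_i\frac{a_s\,d^2k_{iT}\,dy_i}{\pi k_{iT}^2}\,\delta^{(2)}\Big(\vec p_T+\sum_i\vec k_{iT}\Big)R_r\,F_a\Big(\frac{x_a}{1-\sum k_i^+/P^+}\Big)F_b\Big(\frac{x_b}{1-\sum k_i^-/P^-}\Big).\tag{2}$$

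Each loop or emission supplies at most two logarithms, and the delta function removes one. To reach $L^{2n-1}$, all remaining integration variables must be strongly ordered and the integrand must be flat in their logarithms. A term with a nonzero power of one of these variables is dominated by a boundary and loses a logarithm.

After collinear partons are clustered, there are only two strongly ordered solutions of the delta function. Either the hardest parton has transverse momentum $k\simeq p_T$, or the two hardest balance each other with $k\gg p_T$. In the second case we may set $p_T=0$ in $R_2$, since terms in $p_T^2/k^2$ are either not flat or of higher power.

In both cases all other radiation is softer than $k$ and is summed inclusively. It cancels the infrared poles. At $\mu=k$ it leaves beam, jet and soft functions at their natural scale, with at most one rapidity logarithm per order. This last step requires that no intrinsic scale below $k$ contributes, which we verify below. All double logarithms then reside in the infrared-subtracted squared amplitude at $\mu=k$. We call its ratio to the tree value $U_r$.

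For $r=1,2$ define

$$\alpha=\frac{k_1^+}{P^+}=e^{-\ell_a},\qquad\beta=\frac{k_r^-}{P^-}=e^{-\ell_b},\qquad w=e^{y_r-y_1}=e^{-\Delta},\qquad v=1+w .$$

Then $\kappa\equiv\alpha\beta w=k^2/s$, and $\Lambda\equiv\ell_a+\ell_b+\Delta\simeq\ln(m_H^2/k^2)$. At order $1/m_H^2$ the flat term of Eq. (2) is the one proportional to $\kappa$. Hence

$$G=a_s\int_0^Ld\ell_a\,c_1U_1\big|_{\Lambda=L}+a_s^2\int_{\Lambda<L}d\ell_a\,d\ell_b\,d\Delta\;c_2U_2,\tag{3}$$

$$c_1=[\alpha\beta]\,R_1(1+\alpha D_a)(1+\beta D_b),\qquad c_2=[\alpha\beta w]\,R_2(1+v\alpha D_a)(1+v\beta D_b).\tag{4}$$

The integration variables are positive, and the square brackets extract Taylor coefficients at tree level. Different terms of $c_2$ may carry different factors $U_2$.

We now compute $c_1$ and $c_2$. The one-emission matrix elements [18] give

$$R_1^{gg}=\tfrac12C_A\big[1+(1-\alpha-\beta)^4+\alpha^4+\beta^4\big],\qquad R_1^{qg}=\tfrac12C_F\,\alpha(1+\alpha^2).$$

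The $q\bar q$ channel, with $R_1\propto\alpha\beta(\alpha^2+\beta^2)$, has no flat term. Thus

$$c_1^{gg}=C_A^2\hat c_1,\qquad\hat c_1=D_aD_b-2(D_a+D_b)+6,\qquad c_1^{qg}=\tfrac12C_FD_b .\tag{5}$$

For two emissions we take all partons outgoing and set $s=1$. Production is recovered by $(\alpha,\beta)\to(-\alpha,-\beta)$, with a sign for each crossed fermion. At $p_T=0$ the event is planar, so the spinors can be chosen real:

$$|a\rangle=(1,0),\quad|b\rangle=(0,1),\quad|1\rangle=(\sqrt\alpha,\sqrt{\beta w}),\quad|2\rangle=(-\sqrt{\alpha w},\sqrt\beta).$$

Here $\langle ij\rangle$ is the determinant and $s_{ij}=\langle ij\rangle^2$. Put $m_+=1+v\alpha$, $m_-=1+v\beta$ and $K_{ij}=\sum_n\langle in\rangle\langle jn\rangle$. Then

$$m_H^2=m_+m_-,\quad s_{a12}=v\beta m_+,\quad s_{b12}=v\alpha m_-,$$

$$K_{a1}=m_-\sqrt\alpha,\quad K_{b1}=m_+\sqrt{\beta w},\quad K_{12}=\sqrt w\,(\beta-\alpha),\quad K_{ab}=0 .$$

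Let $\Pi$ be the cyclic product of brackets for a given color ordering. The four-gluon amplitude [19] is $m_H^4/\Pi$ for equal helicities. It is $(s_{ij}^2+s_{kl}^2)/\Pi$ when $i,j$ are negative and $k,l$ positive. The remaining case is

$$A(i^+j^-k^-l^-)=\frac{K_{ik}^2s_{jl}}{s_{ijl}s_{ij}s_{il}}+\frac{K_{il}^2}{s_{ijk}s_{ij}}+\frac{K_{ij}^2}{s_{ikl}s_{il}}+\frac{\langle jl\rangle}{\Pi}\Big(\langle jl\rangle s_{jkl}-\frac{s_{jk}K_{ij}}{\langle li\rangle}-\frac{s_{kl}K_{il}}{\langle ij\rangle}\Big).\tag{6}$$

We may drop $\alpha^2$, $\beta^2$ and $w^2$ in $\kappa A$. This removes opposite helicities of $a$ and $b$, and by parity we take both negative. The orderings $A_1=A(a12b)$ and $A_2=A(a21b)$ are then:

| Helicities of $1,2$ | $\kappa A_1$ | $\kappa A_2$ |
|---|---|---|
| $++$ | $1/v$ | $w/v$ |
| $--$ | $m_+^2m_-^2/v$ | $m_+^2m_-^2w/v$ |
| $+-$ | $1+2\beta+w(\alpha-\beta)+2\alpha\beta w$ | $0$ |
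| $-+$ | $1+2\alpha+w(\beta-\alpha)+2\alpha\beta w$ | $0$ |

The third ordering is $-A_1-A_2$. The color sum is therefore $R_2=\frac14C_A^2\kappa^2\sum(A_1^2+A_1A_2+A_2^2)$, normalized by factorization at $w\to0$. After crossing,

$$R_2^{gg}=C_A^2\big[1-\tfrac12w-2(\alpha+\beta)+4\alpha\beta+8\alpha\beta w\big],$$

$$c_2^{gg}=C_A^2\hat c_2,\qquad\hat c_2=\tfrac32D_aD_b-2(D_a+D_b)+8 .\tag{7}$$

For a quark line $f^-i^+$ and gluons $e^-g^+$, the amplitude [19] is $(\langle fe\rangle^3\langle ie\rangle\pm\langle ig\rangle^3\langle fg\rangle)/\Pi$. The relative sign will not matter. For two negative gluons,

$$A(f^-i^+j^-k^-)=\frac{K_{ij}^2\langle kf\rangle}{\langle ik\rangle s_{fik}}\Big(\frac1{s_{fi}}+\frac1{s_{fk}}\Big)+\frac{K_{ik}^2\langle fj\rangle}{\langle ij\rangle s_{fi}s_{fij}}-\frac{K_{fi}^2}{\langle fi\rangle\langle ik\rangle\langle ij\rangle\langle jk\rangle}.\tag{8}$$

In the $qg$ channel take $f=a$. Only negative helicity of $b$ contributes, since otherwise $\kappa A$ contains $\alpha^{3/2}$ or $\beta^2$. Let $A_1$ be the ordering with $k=b$, and $A_2$ the one with $j=b$.

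- If parton 1 is the quark, $\kappa(A_1,A_2)$ equals $\sqrt\alpha\,(1/v,-1)$ for $2^+$ and $\sqrt\alpha\,(1+2\beta)(1,-1)$ for $2^-$.
- If parton 2 is the quark, it equals $\pm\sqrt{\alpha w}\,(0,1)+\mathcal O(w^{3/2})$ for either helicity of gluon 1.

The color sum $\frac14C_F\kappa^2\sum[C_F(A_1+A_2)^2-C_AA_1A_2]$ gives

$$R_2^{qg}=\tfrac12C_F\,\alpha\big[C_A(1-2\beta-\tfrac12w)+C_Fw\big],\qquad c_2^{qg}=\tfrac12C_FD_b\big[C_A-\tfrac12C_A+C_F\big].\tag{9}$$

The first term of $c_2^{qg}$ comes from the factor $v$ in Eq. (4).

For two identical incoming quarks the leading amplitude is

$$\langle ab\rangle^2\left[\frac{T^c_{1a}T^c_{2b}}{\langle a1\rangle\langle b2\rangle}-\frac{T^c_{2a}T^c_{1b}}{\langle a2\rangle\langle b1\rangle}\right]=\frac{T^c_{1a}T^c_{2b}+w\,T^c_{2a}T^c_{1b}}{w\sqrt{\alpha\beta}},$$

so that

$$R_2^{qq}=\tfrac14C_F^2\,\alpha\beta\,(1-2w/N_c),\qquad c_2^{qq}=-C_F^2/(2N_c).\tag{10}$$

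No other process has a flat term. Distinct quarks and $q\bar q$ pairs lack this interference, and annihilation is of higher order in $\alpha,\beta$. For $gg\to Hq\bar q$, Eq. (8) gives $\kappa A=\beta\sqrt w$ or $\alpha\sqrt w$ at order $\sqrt w$, for different helicities, so the square contains no $\alpha\beta w$.

We turn to the factors $U_r$. We keep the leading singularities, $\alpha_s^n\epsilon^{-2n}$ times any power of $\epsilon\ell_a$, $\epsilon\ell_b$ and $\epsilon\Delta$. Crossing does not affect them. The virtuality of a region is the product of an external plus component and an external minus component. With

$$X=\alpha^{-\epsilon},\qquad Y=\beta^{-\epsilon},\qquad\Omega=w^{-\epsilon},$$

each loop therefore carries $(\mu^2/s)^\epsilon$ times one of the factors

$$1,\quad X,\quad Y,\quad XY,\quad X\Omega,\quad Y\Omega,\quad XY\Omega,\tag{11}$$

or the factor $XY\Omega^2$.

The last of these belongs to $k_2^+k_1^-=wk^2$, the only scale below $k^2$. It has no leading singularity, for either virtual or real radiation. Such a mode sees the pairs $(a,1)$ and $(b,2)$ as two Wilson lines, and its integrals are scaleless unless it resolves both. It first does so through their color-dipole couplings to $F^{-i}$ and $F^{+j}$, each of order $\sqrt w$. Exchanging a quark instead would require an $Hq\bar q$ vertex.

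At order $w$ we thus need $\langle F^{-i}F^{+j}\rangle$ at zero transverse separation. For a gluon of momentum $l$ this is proportional to $\delta^{ij}-2l^il^j/l_T^2$, whose azimuthal average is $\mathcal O(\epsilon)$. The highest poles of the higher orders multiply this lowest-order term, so one power of $1/\epsilon$ is lost at every order. This completes the justification of Eq. (3) and leaves only the factors (11).

We will show that each relevant part of the amplitude equals its tree value times

$$\exp\Big[-\frac{a_s}{4\epsilon^2}\Big(\frac{\mu^2}{s}\Big)^{\epsilon}E\Big],\tag{12}$$

where $E$ is a linear combination of the factors (11). The dipole formula requires

$$\frac{E}{XY\Omega}=\sum_iC_i-2\epsilon\,(C_a\ell_a+C_t\Delta+C_b\ell_b)+\mathcal O(\epsilon^2),\tag{13}$$

where $C_i$ are the parton Casimirs and $C_t$ is that of the pair $(a,1)$. Every $E$ below satisfies Eq. (13).

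The argument is an induction. Suppose Eq. (12) holds below $n$ loops, and let $Q_n/\epsilon^{2n}$ be the discrepancy at $n$ loops. Infrared factorization fixes the $n$-loop poles from lower orders, so $Q_n=\mathcal O(\epsilon^{2n})$. Set $\xi=1/X-1$, $\eta=1/Y-1$ and $\zeta=\Omega-1$, which are independent and of order $\epsilon$. By (11), $Q_n/(XY)^n$ is a polynomial of degree at most $n$ in each of them and at most $2n$ in total. It follows that

$$Q_n=(XY)^n\sum_{\substack{i+j+m=2n\\ i,j,m\le n}}d_{ijm}\,\xi^i\eta^j\zeta^m .\tag{14}$$

It remains to show that the $d_{ijm}$ vanish.

For three partons, with $b$ a gluon, we claim that at every power of $\alpha$ and $\beta$

$$E_3=C_A(2+XY)-2(C_A-C_F)\,n_aY .\tag{15}$$

Here $n_a=1$ if $a$ and 1 are quarks, and $n_a=0$ if they are gluons. Equation (14) reduces to $Q_n=d\,(1-X)^n(1-Y)^n$. At generic $\alpha$ we may set $X=1$, so the claim holds there immediately.

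For small $\alpha$, the case $n=1$ follows from the one-loop amplitudes [20]. They are the tree amplitudes times logarithms and dilogarithms, plus rational terms. At $\mu=k$ their finite double logarithms are $-\frac14(\gamma L^2-n_a\rho\,\ell_a^2)$, and the power corrections of the dilogarithms contain only single logarithms. Hence $d=0$.

For $n\ge2$ consider the term linear in $Y$. It has one loop collinear to $a$ and $n-1$ hard loops, and is fixed by its two-particle cut in $s_{a1}$. The cut joins a $2\to2$ tree amplitude to the $Y^0$ term of an $(n-1)$-loop three-parton amplitude. By induction, that term is the tree amplitude times the constant generated by $E_3|_{Y=0}=2C_A$. The constant is the same for $gg$ and $q\bar q$ cuts and for all momentum fractions, including the endpoints. It factors out and leaves the one-loop cut, exactly as Eq. (12) predicts. So $Q_n$ has no term linear in $Y$, and again $d=0$.

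For four partons, $w\to0$ makes both pairs collinear. We choose the axes along the pair momenta and expand each collinear sector in $\sqrt w$. Through order $w$ there are two kinds of terms.

In the first kind, one sector stays at leading power, and the term is a three-parton amplitude times a splitting amplitude. A splitting amplitude has only collinear loops, so its $Q_n$ is proportional to $Y^n$ and vanishes by Eq. (14). In the cases needed its exponent is Eq. (15) without the term $2C_A$, with $n_a=0$ for any soft gluon. If each pair consists of two gluons or two quarks, all terms of this kind therefore have

$$E_0=2C_A(1+XY\Omega)-2(C_A-C_F)\,\Omega\,(n_aY+n_bX).\tag{16}$$

If each pair contains one quark, the amplitude starts at order $\sqrt w$ and only this kind is needed. For $qg$ with parton 2 the quark, $\Omega(n_aY+n_bX)$ is replaced by $Y$. For $gg\to Hq\bar q$ each tree monomial is merely rescaled, so no flat term appears.

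In the second kind, which we call $T$, both sectors are taken at order $\sqrt w$, and two partons from each enter the hard interaction. Since $T$ is of order $w$, only its interference with the leading amplitude matters, and this selects $C_t=C_A$. We claim that

$$E_T=E_0-2(C_A-C_F)(1-\Omega)\big[n_aY(1-X)+n_bX(1-Y)\big].\tag{17}$$

We need this through relative order $\alpha$ if pair $a$ consists of gluons, and at leading order in $\alpha$ if it consists of quarks. The same applies to $b$ and $\beta$. Two conditions remove all the $d_{ijm}$ for every $n\ge1$.

The first condition comes from the term linear in $\Omega$, which has one collinear loop, say in pair $a$. Its cut is $\int dz\,\mathcal K(\alpha,z)\,\mathcal C(z)$. Here $\mathcal C$ is the hard part of $T$ for cut partons with momentum fractions $z$ and $1-z$, the softer one carrying $z$. The kernel $\mathcal K$ is the azimuthally averaged $2\to2$ tree amplitude.

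In the rest frame of the pair, $z=\sin^2(\theta/2)$. The hard vertex creates the pair with $J_z=\lambda_h+\lambda_s$, the sum of the helicities of the harder and softer parton. At $\theta=0$ the softer parton moves backwards and the spins add to $\lambda_h-\lambda_s$. The mismatch forces $\mathcal K\propto z^{|\lambda_s|}$ as $z\to0$. The tree amplitude conserves total helicity, so likewise $\mathcal K\propto\alpha^{|\lambda_1|}$ for $\alpha\ll z$.

By the soft theorems, $\mathcal C$ grows at most like $z^{-|\lambda_s|}$. The integral therefore converges for $z\ll\alpha$. The range $z\gg\alpha$ contributes at relative order $\alpha^{2|\lambda_1|}$, which is $\alpha^2$ for a gluon and $\alpha$ for a quark, beyond what we need. Only $z\sim\alpha$ remains. There the sole divergence is the forward-scattering pole, which is diagonal in flavor and helicity. The loop thus multiplies $\mathcal C(\alpha)$ by the dipole term $(C_a+C_1-C_A)XY\Omega$. Summed over the two pairs, this is the part of $E_T$ linear in $\Omega$. Hence $Q_n$ has no term linear in $\Omega$, and $d_{ijm}=0$ for $m\ge1$.

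The second condition comes from the term $X^0Y^0\Omega^0$, in which all loops are at the scale $m_H$. As in Low's theorem [21], its expansion in the soft momenta is fixed by its poles up to gauge-invariant contact terms. The residues contain the all-hard three-parton amplitudes, whose exponent is $2C_A$ by Eq. (15).

Scale both soft momenta by $\tau$. We need only powers $\tau^p$ with $p\le0$. A contact term contains a field strength or a spinor for each soft parton and is at least of order $\tau$. The one residue not covered by Eq. (15), with two hard quarks and a soft gluon, enters at $\tau^{1/2}$. So the all-hard term has exponent $2C_A$, in agreement with Eqs. (16) and (17). This gives $d_{nn0}=0$ and completes the induction.

We still have to locate $T$ in the tree amplitudes. For gluons this is unnecessary, since $E_T=E_0$. For $qq$, $T$ is the exchange term. For $qg$ with parton 1 the quark and helicity $2^-$, conservation of $J_z$ gives $T=0$. For $2^+$ the color sum depends, through order $w$, only on

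$$A_1-A_2=-\frac{2\langle ab\rangle^3}{\langle a1\rangle\langle 2b\rangle\langle a2\rangle}-\frac{\langle ab\rangle^2}{\langle12\rangle\langle a2\rangle}.$$

The first term departs from its double-collinear limit only at relative order $\alpha w$. The second has no pole in either pair, so it is $T$. It produces the term $-\frac12C_A$ in Eq. (9).

Taking the finite part of the exponent (12) at $\mu=k$ now gives

$$U_1^{gg}=U_2^{gg}=e^{-\gamma\Lambda^2/2},\qquad U_1^{qg}=e^{-\gamma\Lambda^2/2+\rho\ell_a^2/2},$$

$$c_2^{qg}U_2^{qg}=\tfrac12C_FD_b\,e^{-\gamma\Lambda^2/2}\Big[C_Ae^{\rho\ell_a^2/2}-\tfrac12C_Ae^{\rho\ell_a(\ell_a+\Delta)/2}+C_Fe^{\rho(\ell_a+\Delta)^2/2}\Big],$$

$$U_2^{qq}=e^{-\gamma\Lambda^2/2+\rho[\ell_a(\ell_a+\Delta)+\ell_b(\ell_b+\Delta)]/2}.\tag{18}$$

With $D_+=D_a+D_b$, the expansion of Eq. (3) through NNLO in the spectrum is

$$G_{gg}=\gamma L\,(D_aD_b-2D_++6)-\frac{\gamma^2L^3}{12}(3D_aD_b-8D_++20)+\frac{\gamma^3L^5}{20}(D_aD_b-3D_++7)+\dots,$$

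$$G_{qg}=\frac{C_FD_b}{2}\Big[a_sL-\frac{C_A}{4}a_s^2L^3+\frac{C_A(7C_A+C_F)}{160}a_s^3L^5+\dots\Big],$$

$$G_{qq}=-\frac{C_F^2}{N_c}\Big[\frac{a_s^2L^3}{12}-\frac{C_A+C_F}{80}a_s^3L^5+\dots\Big].\tag{19}$$

The first-order terms are known [6,7]. The second-order terms can be tested against the EEC in gluonic Higgs decay, which involves the same amplitudes with $a$ and $b$ as the detected partons. For their opening angle $\chi$, let $\bar z=(1+\cos\chi)/2=p_T^2/m_T^2$. The energy weights and phase space give $E_a^2E_b^2\,dE_a\,dE_b$, with $E_a=m_T^2/[2m_H(1+v\alpha)]$ and similarly for $b$.

In Eq. (2) this replaces $F_aF_b$ by $(m_T/m_H)^{14}(1+v\alpha)^{-4}(1+v\beta)^{-4}$, which sets $D_a=D_b=4$. The prefactor, together with $m_H^2/p_T^2=1/\bar z-1$, adds six times the singular LL term $\gamma Le^{-\gamma L^2/2}$ to $G_{gg}$. Each detected quark changes an overall $C_F$ into $-T_F$. There are $4n_f$ quark–gluon and $2n_f$ identical-quark assignments, and the EEC per unit $\cos\chi$ is $\frac14\sum G$. The coefficient of $(\alpha_s/2\pi)^2\ln^3\bar z$ is then

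$$\frac{10}{3}C_A^2-2\,C_AT_Fn_f+\frac1{12}(C_A-2C_F)T_Fn_f .\tag{20}$$

The three terms come from $G_{gg}$, $G_{qg}$ and $G_{qq}$ respectively. Each agrees with the full analytic calculation in Appendix B.2 of Ref. [22].

*Matching and results.—* For gluons, Eq. (3) integrates directly to

$$G_{gg}=\Big(\hat c_1-\frac{\hat c_2}{2}\Big)\gamma L\,e^{-\gamma L^2/2}+\frac{\hat c_2}{2}\sqrt{\frac{\pi\gamma}{2}}\;{\rm erf}\Big(L\sqrt{\frac\gamma2}\Big),\tag{21}$$

with $\hat c_1$ and $\hat c_2$ given in Eqs. (5) and (7).

For $qg$ we differentiate Eq. (3) with respect to $L$ and factor out $\frac12a_sC_FD_b\,e^{-\gamma L^2/2}$. The one-emission term and the first and third two-emission terms combine to

$$e^{\rho L^2/2}+a_s\int_0^Ld\ell\,\big[-C_AL+C_A(L-\ell)+C_F\ell\big]e^{\rho\ell^2/2}=1 .$$

Integrating the remaining term gives

$$G_{qg}=\frac{a_sC_F}{2}D_b\int_0^Ld\Lambda\,e^{-\gamma\Lambda^2/2}\Big[1-\frac{\gamma}{2\rho}\,\mathcal E\Big(\frac{\rho\Lambda^2}{2}\Big)\Big],\qquad\mathcal E(u)=\int_0^u\frac{e^t-1}{t}\,dt .\tag{22}$$

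For $qq$ we substitute $\ell_{a,b}=\Lambda/2-u_{a,b}$. The $\rho$-dependent exponent becomes $\rho(\Lambda^2/4-u_au_b)$, integrated over half of the square $|u_{a,b}|<\Lambda/2$. This gives

$$G_{qq}=-\frac{a_s^2C_F^2}{N_c\,\rho}\int_0^Ld\Lambda\,e^{-\gamma\Lambda^2/2+\rho\Lambda^2/4}\,{\rm Shi}\Big(\frac{\rho\Lambda^2}{4}\Big),\tag{23}$$

where Shi is the hyperbolic sine integral.

Equations (21)–(23) are the main result. The $gq$ channel follows from $a\leftrightarrow b$, and $\bar qg$ and $\bar q\bar q$ follow from charge conjugation. All other channels vanish at LL.

Two further tests reach beyond second order. Equation (21) implies

$$\frac{dG_{gg}}{dL}=\gamma\,e^{-\gamma L^2/2}\Big[\hat c_1+\Big(\frac{\hat c_2}{2}-\hat c_1\Big)\gamma L^2\Big].\tag{24}$$

At LL, the transform of $G/m_H^2$ to impact parameter $b_T$ is $4G'/(b_T^2m_H^2)$. Its $D_aD_b$ term is purely eikonal, so it must appear in the fully differential soft function $S(x)$, where $-1/x=4N_aN_b/(b_T^2m_H^2)$ for large Mellin moments $N_{a,b}$. With $\ell=\ln(-x)$, we predict that the LL coefficient of $-1/x$ in $\ln S$ is $\gamma-\gamma^2\ell^2/4$, with no $\gamma^3\ell^4$ term.

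Li and Zhu [23] give $\ln S$ through three loops in harmonic polylogarithms. The highest logarithm multiplying $-1/x$ comes from the words $H_{2,\vec m}$ of maximal weight. Each gives $(-1)^q\ell^p/p!$, where $p$ and $q$ are the weight and depth of $\vec m$. In powers of $\gamma/4$, their one-, two- and three-loop results yield

$$4,\qquad(8-16)\frac{\ell^2}{2}=-4\ell^2,\qquad(-24+16+56+80-64-96-160+192)\frac{\ell^4}{24}=0,$$

in agreement with the prediction.

The second test is structural. The all-order LL series of the $\mathcal N=4$ EEC at this power [11] has $L$-derivative $\frac\gamma2(1-\frac12\gamma L^2)e^{-\gamma L^2/2}$. This is the two-term form of Eq. (24), as expected from Eq. (3) when all partons are adjoint. The $\rho$-dependent terms of order $\alpha_s^3$ and beyond in the quark channels are predictions for which we have no independent check.

The result extends the additive matching of Ref. [1] to

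$$d\sigma=d\sigma^{\rm r}+d\sigma^{\rm LL}+\Big(d\sigma^{\rm f}-d\sigma^{\rm s}-d\sigma^{\rm LL}\big|_{\rm f}\Big).\tag{25}$$

Here $d\sigma^{\rm r}$ is the leading-power resummation at any accuracy, and $d\sigma^{\rm f}$ is the fixed-order spectrum. The new term $d\sigma^{\rm LL}$ is the second term of Eq. (1), and $|_{\rm f}$ truncates it at the order of $d\sigma^{\rm f}$. Replacing $L$ by $\ln(1+m_H^2/p_T^2)$ turns it off at large $p_T$ without changing its accuracy.

If $x_{a,b}$ in the singular term are defined with $m_H$ instead of $m_T$, as in Ref. [1], one adds $\frac12D_+\gamma Le^{-\gamma L^2/2}$ to $G_{gg}$. After integration over $y_H$, both $D_a$ and $D_b$ become the derivative of $\int dy_H\,F_aF_b$ with respect to $\ln(x_ax_b)$.

Matching at NNLO misses non-singular terms starting at $\alpha_s^4L^7$. Equation (25) contains this whole tower, so the omitted terms at this power are at most $\alpha_s^nL^{2n-2}$ with $n\ge4$. Every truncation of $G$ diverges as $L\to\infty$, whereas Eqs. (21)–(23) stay bounded. At fixed coupling, $G_{gg}$ tends to $\frac12\hat c_2\sqrt{C_A\alpha_s/2}$, the analogue of the plateau found for the $\mathcal N=4$ EEC [11].

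Integrating Eq. (1) up to $p_T^{\rm cut}$ gives, at LL, $\sigma_0(p_T^{\rm cut}/m_H)^2\sum G_{ab}F_aF_b$ with $L$ evaluated at the cut. Equation (19) therefore also supplies the leading cutoff dependence of $q_T$ subtraction [24] for the Higgs rapidity distribution at NNLO and N$^3$LO.

*Conclusions.—* We have resummed the leading logarithms of the first power correction to the Higgs $p_T$ spectrum in all partonic channels. Beyond first order they are not a Sudakov factor times the known first-order term. Back-to-back parton pairs contribute at the same accuracy and open an identical-quark channel. The formulas can be added to any existing matched prediction through Eq. (25). They cover only the leading tower, and we have not evaluated their numerical effect at the LHC. A reduction of the quoted uncertainties will probably require the subleading towers as well.
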